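\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\varepsilon}
\newcommand\Po{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title[Collapse of symmetric aggregation patches]{Collapse of one-fold symmetric aggregation patches: a short proof and the loss of half a derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Hmidi and Li on one-fold symmetric patches for the planar aggregation equation: local well-posedness of the graph equation in H\"older and Dini spaces, global existence for small data, and collapse to a measure carried by segments. The singular integral estimates all concern a single Cauchy integral, solutions are built by Euler's polygon method, and the long-time analysis rests on one formula for the Littlewood--Paley coefficients of the slope. This formula also shows that the collapse costs exactly half a derivative. As a result, for initial slopes in $C^s$, two assertions in the original statements require $s>\frac12$ and $s\ge\frac12$ respectively. We prove them in these ranges, disprove them outside, and find the correct exponents. All the other assertions are proved for every $s\in(0,1)$.
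\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the aggregation equation with Newtonian potential in the plane,
\[
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad
v(t,z)=-\frac1{2\pi}\int_{\R^2}\frac{z-\zeta}{|z-\zeta|^2}\,\rho(t,\zeta)\,d\zeta ,
\]
a model for swarming and for vortex densities in superconductors. Bertozzi, Laurent and L\'eger \cite{BLL} developed a theory of bounded weak solutions, parallel to that of Yudovich \cite{Yu} for the Euler equations. When $\rho(0)$ is the indicator function of a bounded set $D_0$, the solution is $(1-t)^{-1}$ times an indicator function. Taking $-\log(1-t)$ as the new time sends the blow-up to infinity and leads to the patch problem
\begin{equation}\label{patch}
(\partial_t+v\cdot\nabla)\mathbf 1_{D_t}=0,\qquad
v(t,z)=-\frac1{2\pi}\int_{D_t}\frac{z-\zeta}{|z-\zeta|^2}\,d\zeta ,\qquad t\ge0 .
\end{equation}

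Boundaries of class $C^{1+s}$ keep their regularity for all times, by a theorem of Bertozzi, Garnett, Laurent and Verdera \cite{BGLV}. The same holds for $C^2$ boundaries, by recent work of Cantero and Maga\~na \cite{CM}. Much less is known about the limit $t\to\infty$, in which the area tends to zero. A disc shrinks to a point and an ellipse to a segment, while the simulations of \cite{BLL} display branched skeletons. The one-dimensional problem is analysed by Cantero and Orobitg \cite{CO}. In the plane, Hmidi and Li \cite{HL} treated patches lying between a graph and its mirror image. They proved that such a patch, if thin enough, collapses to a union of segments, and they described the limit measure. We know of no other proof of their results.

Our purpose is to give a short and self-contained one. It turns out that the limit density is in general half a derivative less regular than the initial graph. Two of the assertions of \cite{HL} must therefore be corrected for rough data, as we explain after the statements.

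The results are stated in Section \ref{S2}. Sections \ref{S3} and \ref{S4} contain the tools. Local and global well-posedness are proved in Sections \ref{S5} and \ref{S6}. Section \ref{S7} describes the collapse and shows that the exponents are optimal.

\section{The graph equation and main results}\label{S2}

Following \cite{HL}, we look for patches of the form
\[
D_t=\big\{(x,y):\ x\in\supp f(t),\ |y|\le f(t,x)\big\},
\]
where $f(t)\ge0$ is $C^1$ and compactly supported. Let $u=(u_1,u_2)$ be the value of $v$ at $(x,f(t,x))$. The boundary moves with $v$ exactly when
\begin{equation}\label{graph}
\partial_tf+u_1\partial_xf=u_2,\qquad f(0)=f_0 .
\end{equation}
Integration in the vertical variable in \eqref{patch} gives $u=u[f]$ explicitly:
\begin{equation}\label{u}
\begin{aligned}
u_1(x)&=\frac1{2\pi}\int_\R\Big\{\arctan\frac{f(x+y)-f(x)}y+\arctan\frac{f(x+y)+f(x)}y\Big\}\,dy,\\
u_2(x)&=\frac1{4\pi}\int_\R\log\frac{y^2+(f(x+y)-f(x))^2}{y^2+(f(x+y)+f(x))^2}\,dy .
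\end{aligned}
\end{equation}
A \emph{solution} on $[0,T]$ is a $C^1$ function with compact support in $[0,T]\times\R$ that satisfies \eqref{graph}--\eqref{u}. No sign is prescribed. We write $g=f'=\partial_xf$ for the slope and $\psi$ for the flow of $u_1$:
\[
\partial_t\psi(t,x)=u_1(t,\psi(t,x)),\qquad\psi(0,x)=x .
\]

An exponent $s\in(0,1)$ is fixed throughout, and all constants may depend on it. The letter $X$ stands for either the H\"older space $C^s$ or the Dini space $C^\star$, and $\Lambda^\sigma$ is the H\"older--Zygmund space, which equals $C^\sigma$ unless $\sigma=1$. The definitions are recalled in Section \ref{S3}.

\begin{theorem}\label{thm1}
Let $f_0\ge0$ be supported in a segment $I$ of length $\ell$, with $f_0'\in X$.
\begin{enumerate}
\item There is $T>0$, depending only on $\ell$ and on an upper bound for $\|f_0'\|_X$, such that \eqref{graph} has a unique solution on $[0,T]$. It satisfies
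\[
\|f'(t)\|_X\le2\|f_0'\|_X,\qquad 0\le f(t)\le\|f_0\|_{L^\infty},\qquad \supp f(t)\subset I .
\]
\item There is $\E_0=\E_0(\ell)>0$ such that, if
\begin{equation}\label{small}
\E:=\|f_0'\|_{C^s}<\E_0,
\end{equation}
then the solution is global and, with $C=C(\ell)$,
\begin{equation}\label{decay}
\|f'(t)\|_{C^s}\le C\E e^{-t/2},\qquad
\|f'(t)\|_{L^\infty}\le2\E e^{-t}\Big(1+\int_0^te^{(\frac12-s)\tau}d\tau\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Thus the slope is $O(e^{-t})$ if $s>\frac12$, $O(te^{-t})$ if $s=\frac12$, and $O(e^{-(s+\frac12)t})$ if $s<\frac12$. The second theorem concerns the limit of the probability measures
\[
dP_t=e^t\,\frac{\mathbf 1_{D_t}}{|D_0|}\,dx\,dy .
\]

\begin{theorem}\label{thm2}
Let $f_0\not\equiv0$ be as in Theorem \ref{thm1}\textup{(2)}, with $\supp f_0$ a union of $n$ disjoint segments. Then $\psi(t)$ converges uniformly to a bi-Lipschitz homeomorphism $\psi_\infty$ of $\R$. The set $D_\infty=\psi_\infty(\supp f_0)$ consists of exactly $n$ disjoint segments, and
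\[
d_H(D_t,D_\infty\times\{0\})\le Ce^{-t},\qquad |D_\infty|\ge\tfrac12|\supp f_0|\ge\tfrac12|D_0| ,
\]
where $d_H$ is the Hausdorff distance. The measures $dP_t$ converge weakly to the probability measure $\Phi(x)\,dx\otimes\delta_{y=0}$, where
\begin{equation}\label{Phi}
\Phi(\psi_\infty(x))=\frac{f_0(x)}{\|f_0\|_{L^1}}\exp\Big(-\int_0^\infty R(t,\psi(t,x))\,dt\Big)
\end{equation}
and $R$ is given in terms of the solution by \eqref{R}. The density $\Phi$ has support $D_\infty$ and belongs to $\Lambda^{s+\frac12}$. In particular, if $s\ge\frac12$, then $\Phi\in C^\alpha$ for every $\alpha\in(0,1)$.
\end{theorem}

The exponent $s+\frac12$ cannot be improved in either theorem.

\begin{proposition}\label{sharp}
For every $s\in(0,1)$ there are data $f_0\ge0$ with support $[0,1]$ and arbitrarily small $\|f_0'\|_{C^s}$ such that $\Phi\notin C^\alpha$ for all $\alpha>s+\frac12$, and
\[
\limsup_{t\to\infty}e^{(s+\frac12)t}\|f'(t)\|_{L^\infty}>0 .
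\]
If $s\le\frac12$, these solutions also satisfy $e^t\|f'(t)\|_{L^\infty}\to\infty$.
\end{proposition}

\begin{remarks}
We refer to \cite{HL} through the statements and numbering of its arXiv version.
\begin{enumerate}
\item For $s>\frac12$, Theorems \ref{thm1} and \ref{thm2} contain Theorems 2.1 and 2.2 of \cite{HL} in full. For the remaining $s$ they contain everything except two assertions: the bound $\|f'(t)\|_{L^\infty}\le C_0e^{-t}$ when $s\le\frac12$, and the property $\Phi\in\bigcap_{\alpha<1}C^\alpha$ when $s<\frac12$. \emph{Both are false in these ranges}, by Proposition \ref{sharp}. The discrepancy comes from the last Gronwall argument in the proof of \cite[Proposition 7.2]{HL}, which omits the linear term denoted there by $L$.
\item The decay of $\|f'(t)\|_{C^s}$ gives the damping in the resolution space that was left open in \cite{HL}. On the other hand, $\Phi$ need not be as regular as $f_0$, contrary to the expectation in \cite[Remark 2.3]{HL}.
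\end{enumerate}
\end{remarks}

Let us describe the proof. The first difficulty is that the two graphs touch, so that the kernels obtained by differentiating \eqref{u} degenerate. In \cite{HL} this is handled by a long study of two families of modified Cauchy operators. We observe instead that all these terms are values of one Cauchy integral, taken on the graph and at the vertical distance $2f(x)$ below it. A gradient bound controls this integral on each closed side of the graph, so the contact plays no role in the H\"older estimates.

The second difficulty is to approximate the equation while keeping $f\ge0$. The double regularization of \cite{HL} is replaced by an explicit Euler step, which moves the graph along its own velocity and then averages it.

Finally, up to quadratic terms, the slope is damped at frequency $\xi$ with the rate $\frac12(1+e^{-2f|\xi|})$. We freeze $f$ along one trajectory and solve this linear equation exactly. Since $f$ is of order $e^{-t}$, the rate is close to $\frac12$ until the time $\log|\xi|$ and close to $1$ afterwards. This gives global existence, and it explains why $e^tf$ loses half a derivative.

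Several ingredients are taken from \cite{HL} and reproved here: the factorization $u_2=-(1+R)f$ and its use along characteristics, the confinement of the support, the form of the linear part of the source term, and the use of $f\ge0$ to make $f'$ small where $f$ is small. The cancellation in the normal direction that we need in the Dini case appears in \cite{HL}, and also in \cite{CM}. The H\"older bound in Section \ref{S4} is the classical one of Plemelj and Privalov, proved by the gradient method of Hardy and Littlewood. The uniqueness argument is in the spirit of \cite{Yu}. Proving H\"older bounds by evolving a test function backwards is an idea of Kiselev and Nazarov \cite{KN}. The counterexample adapts Hardy's treatment of the Weierstrass function \cite{Ha}, in the wavelet form of \cite{HT}.

\section{Dini and H\"older spaces}\label{S3}

For a bounded continuous function $w$, let $\omega_w(r)=\sup_{|x-x'|\le r}|w(x)-w(x')|$ and
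\[
\|w\|_D=\int_0^1\frac{\omega_w(r)}r\,dr,\qquad \|w\|_s=\sup_{r>0}\frac{\omega_w(r)}{r^s}.
\]
The norms of $C^\star$ and $C^s$ are $\|w\|_{L^\infty}+\|w\|_D$ and $\|w\|_{L^\infty}+\|w\|_s$. Both spaces are algebras, and $W^{1,\infty}\hookrightarrow C^s\hookrightarrow C^\star$. Both norms are lower semicontinuous under uniform convergence, and do not increase under convolution with a probability density. If $0<r<1$ and $\phi$ is $L$-Lipschitz with $L\ge1$, then
\begin{equation}\label{comp}
\omega_w(r)\log(1/r)\le\|w\|_D,\qquad \|w\circ\phi\|_X\le L^2\|w\|_X .
\end{equation}
For $X=C^\star$, the second bound follows from $\|w\circ\phi\|_D\le\|w\|_D+2\|w\|_{L^\infty}\log L$.

For $0<\sigma<2$, the space $\Lambda^\sigma$ consists of the bounded continuous functions satisfying $|w(x+r)+w(x-r)-2w(x)|\le Cr^\sigma$. It equals $C^\sigma$ if $\sigma\ne1$, and $\Lambda^1\subset C^\alpha$ for all $\alpha<1$; see \cite[Chapter V, \S4]{St}.

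For $\lambda>0$ and a Schwartz function $\theta$ of mean zero, set
\[
\langle w,\theta\rangle_{x,\lambda}=\int_\R w(x+y/\lambda)\,\theta(y)\,dy,\qquad
C_\theta=\int_\R|y|^s\big(|\theta(y)|+|y\theta'(y)|\big)\,dy .
\]
Subtracting the constant $w(x)$ from $w$ gives
\begin{equation}\label{coef}
|\langle w,\theta\rangle_{x,\lambda}|\le C_\theta\lambda^{-s}\sup_{x'\neq x}\frac{|w(x')-w(x)|}{|x'-x|^s}.
\end{equation}
We fix a complex-valued function $\varphi$ whose Fourier transform $\widehat\varphi(\xi)=\int e^{-iy\xi}\varphi(y)\,dy$ is smooth, nonnegative and supported in $[\frac12,2]$, with $\widehat\varphi(1)=1$. The following converse of \eqref{coef} is standard.

\begin{lemma}\label{LP}
Let $w$ be real, continuous and compactly supported, let $\theta\in\{\varphi,\varphi'\}$, and let $0<\sigma<2$. If $|\langle w,\theta\rangle_{x,\lambda}|\le B\lambda^{-\sigma}$ for all $x$ and $\lambda$, then $w\in\Lambda^\sigma$. If $\sigma<1$, then moreover $\|w\|_\sigma\le C_\sigma B$.
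\end{lemma}

\begin{proof}
The number $c=\int_0^\infty\widehat\theta(\xi)\,d\xi/\xi$ is nonzero. Taking Fourier transforms gives Calder\'on's formula $w=2\Re\big(c^{-1}\int_0^\infty\langle w,\theta\rangle_{\cdot,\lambda}\,d\lambda/\lambda\big)$. The integrand has spectrum in $[-2\lambda,2\lambda]$. By Bernstein's inequality, the differences of $w$ of order $k>\sigma$ and step $r$ are therefore at most $CB\int_0^\infty\min(1,\lambda r)^k\lambda^{-\sigma-1}d\lambda=C_\sigma Br^\sigma$.
\end{proof}

We shall also use the Poisson operators, whose symbols are $e^{-h|\xi|}$ for $h\ge0$:
\begin{equation}\label{Poisson}
\Po_hw(x)=\frac1\pi\int_\R\frac{w(x+hy)}{1+y^2}\,dy,\qquad
|\Po_hw-\Po_{h'}w|\le C|h-h'|^s\|w\|_s .
\end{equation}

\section{A curved Cauchy integral}\label{S4}

In this section and in Section \ref{S51} we assume that
\begin{equation}\label{H}
f\ge0,\qquad \supp f\text{ lies in a segment of length }\ell,\qquad \|g\|_{C^\star}\le M ,
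\end{equation}
where $g=f'$. Constants may depend on $\ell$ and $M$. We write $\omega=\omega_g$ and $\Delta_yw=w(x+y)-w(x)$. The function
\[
A(z)=\frac1{2\pi}\int_\R\frac{g(\xi)\,d\xi}{\xi+if(\xi)-z}
\]
is holomorphic off the graph of $f$. For $h\neq0$ we set $a(x,h)=A(x+if(x)+ih)$, and we compare $a$ with its flat analogue $a_0$. Explicitly,
\[
a=\frac1{2\pi}\int_\R\frac{g(x+y)}{Z}\,dy,\quad Z=y+i(\Delta_yf-h);\qquad
a_0=\frac1{2\pi}\int_\R\frac{g(x+y)}{Z_0}\,dy,\quad Z_0=y-ih .
\]
Note that $\Im a_0=\frac12\sgn(h)\Po_{|h|}g$, and that
\begin{equation}\label{Z}
|y|+|h|\le C|Z|,\qquad |Z-Z_0|\le\|g\|_{L^\infty}|y| .
\end{equation}
The estimates are expressed through the nonincreasing function
\[
\kappa(r)=\int_0^\infty\frac{\omega(y)}{y^2+r^2}\,dy ,\qquad r>0.
\]
By the monotonicity of $\omega$, by Fubini's theorem and by scaling, respectively,
\begin{equation}\label{kappa}
\omega(r)\le Cr\kappa(r),\qquad\int_0^1\kappa(r)\,dr\le C\|g\|_{C^\star},\qquad\kappa(r)\le C\|g\|_sr^{s-1}.
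\end{equation}

\begin{proposition}\label{Cauchy}
For $h\ne0$ we have
\begin{equation}\label{grad}
|\nabla a(x,h)|\le C\kappa(|h|).
\end{equation}
The function $a$ extends continuously to each of the closed half-planes $\pm h\ge0$, and on each of them
\[
\|a\|_{L^\infty}\le C\|g\|_{C^\star},\qquad\|a\|_s\le C\|g\|_s .
\]
The same statements hold for $a-a_0$, with an extra factor $\|g\|_{L^\infty}$ in the three bounds.
\end{proposition}

\begin{proof}
Since $\partial_yZ=1+ig(x+y)$, we have
\begin{equation}\label{id}
(1+ig(x))\,g(x+y)=\Delta_yg+g(x)\,\partial_yZ .
\end{equation}
Now $\partial_xa=(1+ig(x))A'$ and $\partial_ha=iA'$, where $A'=\frac1{2\pi}\int g(x+y)Z^{-2}dy$. As $\int Z^{-2}\partial_yZ\,dy=0$, we obtain
\[
\partial_xa=\frac1{2\pi}\int_\R\frac{\Delta_yg}{Z^2}\,dy,\quad \partial_ha=\frac{i\,\partial_xa}{1+ig(x)};\qquad
\partial_xa_0=\frac1{2\pi}\int_\R\frac{\Delta_yg}{Z_0^2}\,dy,\quad \partial_ha_0=i\,\partial_xa_0 .
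\]
Together with \eqref{Z}, this gives the gradient bounds for $a$ and $a-a_0$.

For $|h|\ge1$, \eqref{Z} gives directly $|a|\le C\|g\|_{L^\infty}$ and $|a-a_0|\le C\|g\|_{L^\infty}^2$. Integrating the gradient in $h$ and using \eqref{kappa}, we get the $L^\infty$ bounds and uniform convergence as $h\to0^\pm$.

Finally, take two points of one half-plane at distance $r$. Move both away from the axis $h=0$ by $r$, and join the new points by a segment. The integral of $|h|^{s-1}$ along the resulting path is at most $Cr^s$, which gives the H\"older bounds.
\end{proof}

We need the following two traces, the second being always taken in the lower half-plane:
\[
a_+(x)=a(x,0^+),\qquad a_-(x)=a(x,-2f(x)).
\]
They need not be Dini continuous, but the combinations that occur in the equation are.

\begin{proposition}\label{Dini}
The functions $\Im[(1+ig)^2a_\pm]$ and $ga_-$ have $C^\star$ norm at most $C\|g\|_{C^\star}$.
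\end{proposition}

\begin{proof}
Only the moduli of continuity need an estimate. Let $|x-x'|\le r\le1$, and put $E(x,h)=\Im[(1+ig(x))^2a(x,h)]$. We use \eqref{id} and the fact that $\int_{-L}^LZ^{-1}\partial_yZ\,dy\to i\pi\sgn h$ as $L\to\infty$. This gives
\[
E(x,h)=\frac12\sgn(h)g(x)+\frac1{2\pi}\lim_{L\to\infty}\int_{-L}^Lk\,\Delta_yg\,dy,\qquad
k=\Im\frac{1+ig(x)}Z=\frac{h+yg(x)-\Delta_yf}{|Z|^2}.
\]
Since $|yg(x)-\Delta_yf|\le|y|\,\omega(|y|)$, we have $\int_{-1}^1|k|\,dy\le C$. Also $|\partial_hk|\le Cy^{-2}$. If $h$ and $h'$ have the same sign and $|h-h'|\le r$, splitting the integral at $|y|=r$ yields
\[
|E(x,h)-E(x,h')|\le C\omega(r)+Cr\int_r^\infty\frac{\omega(y)}{y^2}\,dy\le Cr\kappa(r).
\]
Apply this to the two vertical sides of the path used in the previous proof, and apply \eqref{grad} to its third side, on which $|h|\ge r$. It follows that $E(\cdot,0^+)$ and $E(\cdot,-2f(\cdot))$ have modulus of continuity at most $Cr\kappa(r)$. By \eqref{kappa}, this proves the first claim.

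For $ga_-$, assume $f(x)\le f(x')$. Up to a term $C\omega(r)$, we must bound $|g(x)|\,|a_-(x)-a_-(x')|$. If $f(x)\ge r$, this is at most $Cr\kappa(r)$ by \eqref{grad}. If $f(x)<r$, then
\[
0\le f(x\pm\sqrt r)\le r\pm\sqrt r\,g(x)+\sqrt r\,\omega(\sqrt r),
\]
so that $|g(x)|\le\sqrt r+\omega(\sqrt r)$. Hence
\[
\omega_{ga_-}(r)\le Cr\kappa(r)+C\|g\|_{C^\star}\big(\sqrt r+\omega(\sqrt r)\big),
\]
and we conclude because $\int_0^1\omega(\sqrt r)\,dr/r=2\|g\|_D$.
\end{proof}

\section{Local well-posedness}\label{S5}

In this section we prove Theorem \ref{thm1}(1).

\subsection{Estimates of the velocity and of the source term}\label{S51}
Formally, the slope satisfies
\[
\partial_tg+u_1\partial_xg=S,\qquad S:=\partial_xu_2-g\,\partial_xu_1 .
\]
We write $\Po_{2f}g$ for the function $x\mapsto\Po_{2f(x)}g(x)$.

\begin{proposition}\label{source}
Assume \eqref{H}.
\begin{enumerate}
\item The function $u=u[f]$ is $C^1$, and $u_2=-(1+R)f$ with $R$ given by \eqref{R}. Moreover
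\[
\|\partial_xu\|_{L^\infty}+\|R\|_{L^\infty}+\|S\|_{C^\star}\le C\|g\|_{C^\star}.
\]
\item If $g\in C^s$, then $\|\partial_xu\|_{C^s}+\|R\|_{C^s}+\|S\|_{C^s}\le C\|g\|_{C^s}$, and
\begin{equation}\label{lin}
S=-\tfrac12g-\tfrac12\Po_{2f}g+Q,\qquad
\|Q\|_{L^\infty}\le C\|g\|_{L^\infty}\|g\|_{C^s},\qquad\|Q\|_s\le C\|g\|_{C^s}^2 .
\end{equation}
\item Let $\tilde f$ be continuous, of any sign, and supported in a segment of length $\ell$. Then
\[
\|u[f]-u[\tilde f]\|_{L^\infty}\le Cd\log(2+1/d),\qquad d=\|f-\tilde f\|_{L^\infty}.
\]
In particular, taking $\tilde f=0$, we see that $u$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be the patch defined by $f$. Its velocity $v$ is continuous, is smooth off the graphs of $\pm f$, and satisfies $v_1-iv_2=-\frac1{2\pi z}*\mathbf 1_D$. The distribution $\partial_1\mathbf 1_D$ is the measure $g(\xi)\,d\xi$ placed on each of the two graphs. Therefore, at a point $z=x+iy$ off the graphs,
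\begin{equation}\label{dv}
\partial_1(v_1-iv_2)=A(z)+\overline{A(\bar z)}=a(x,y-f(x))+\overline{a(x,-y-f(x))}.
\end{equation}
Above the graph of $f$, the function $v_1-iv_2$ is holomorphic. We differentiate it along the graph of $f+h$ and let $h\downarrow0$. The convergence is uniform, so $u$ is $C^1$ and
\begin{equation}\label{du}
\partial_x(u_1-iu_2)=(1+ig)(a_++\overline{a_-}),\qquad S=-\Im\big[(1+ig)^2(a_++\overline{a_-})\big].
\end{equation}
By symmetry $v_2(x,0)=0$, and $\partial_2v_2=-1-\partial_1v_1$ inside $D$. Hence \eqref{dv} gives
\begin{equation}\label{R}
u_2=-f-\int_0^f\partial_1v_1\,dy=-(1+R)f,\qquad R(x):=\int_0^2\Re a(x,-\sigma f(x))\,d\sigma ,
\end{equation}
where $a$ is taken in the lower half-plane.

The bounds on $\partial_xu$, $R$ and $\|S\|_{C^s}$ now follow from Proposition \ref{Cauchy}. The bound on $\|S\|_{C^\star}$ follows from Proposition \ref{Dini}, because
\[
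S=-\Im[(1+ig)^2a_+]+\Im[(1+ig)^2a_-]-4g\Re a_- .
\]
If we replace $(1+ig)^2$ by $1$ and $a$ by $a_0$ in the formula \eqref{du} for $S$, we obtain $-\frac12g-\frac12\Po_{2f}g$. The error is
\[
Q=-\Im\big[(2ig-g^2)(a_++\overline{a_-})\big]-\Im(a-a_0)(\cdot,0^+)+\Im(a-a_0)(\cdot,-2f),
\]
and Proposition \ref{Cauchy} gives \eqref{lin}. This proves (1) and (2).

For (3), note that $u[\tilde f](x)=\tilde v(x,\tilde f(x))$, where $\tilde v$ is the field generated by the density $\mathbf 1_{\{y<\tilde f\}}-\mathbf 1_{\{y<-\tilde f\}}$. The difference between this density and $\mathbf 1_D$ is bounded by the sum of the indicator functions of two sets. Their vertical sections have length at most $d$, and are empty outside a set of measure $2\ell$. Thus
\[
\|v-\tilde v\|_{L^\infty}\le\frac1\pi\int_{-\ell}^\ell\int_{-d}^d\frac{d\eta\,d\xi}{|\xi+i\eta|}\le Cd\log(2+1/d).
\]
Moreover $\partial_2v$ is bounded, by \eqref{dv} and the relations $\operatorname{curl}v=0$ and $\operatorname{div}v=-\mathbf 1_D$. Hence $|v(x,f(x))-v(x,\tilde f(x))|\le Cd$, and (3) follows.
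\end{proof}

We also record that, by \eqref{u},
\begin{equation}\label{zero}
u_1(x)=\frac1\pi\int_\R\arctan\frac{f(x+y)}y\,dy\qquad\text{if }f(x)=0 .
\end{equation}
In particular, $u_1$ points inwards at both ends of any segment containing $\supp f$.

\subsection{Construction of the solution}
Let $m\ge\|f_0'\|_X$. Consider a function $f\ge0$ with $\|g\|_X\le2m$, supported in a segment of length at most $\ell+2$. Constants in this subsection depend only on $m$ and $\ell$. For a small time step $\delta>0$, the map $\phi=\mathrm{Id}+\delta u_1$ is an increasing diffeomorphism of $\R$. We define
\[
f^\sharp\circ\phi=f+\delta u_2,\qquad \mathcal Tf=\eta*f^\sharp,\qquad \eta=\tfrac1{2\delta}\mathbf 1_{[-\delta,\delta]} .
\]
This step has three properties.

\emph{Positivity and support.} We have $f+\delta u_2=(1-\delta-\delta R)f\ge0$. By \eqref{zero}, $\phi$ maps any segment containing $\supp f$ into itself. Thus $\mathcal Tf\ge0$, and $\mathcal Tf$ is supported in the $\delta$-neighbourhood of that segment.

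\emph{Stability.} By the chain rule,
\begin{equation}\label{step}
(f^\sharp)'\circ\phi=g+\frac{\delta S}{1+\delta\partial_xu_1}=g+\delta S+q,\qquad\|q\|_{L^\infty}\le C\delta^2\|g\|_X .
\end{equation}
Proposition \ref{source} and \eqref{comp} give $\|(g+\delta S)\circ\phi^{-1}\|_X\le(1+C\delta)\|g\|_X$. The $W^{1,\infty}$ norm of $\eta*(q\circ\phi^{-1})$ is at most $C\delta^{-1}\|q\|_{L^\infty}$; this is the reason for averaging. Hence
\begin{equation}\label{stab}
\|(\mathcal Tf)'\|_X\le(1+C_*\delta)\|g\|_X .
\end{equation}

\emph{Consistency.} By \eqref{step} and \eqref{comp}, $(f^\sharp)'=g(x)+o(1)$ on $[x-C\delta,x+C\delta]$ as $\delta\to0$, uniformly in $x$ and $f$. Therefore
\begin{equation}\label{cons}
\mathcal Tf(x)=f^\sharp(\phi(x))-\delta u_1(x)g(x)+o(\delta)=f(x)+\delta\,(u_2-u_1g)(x)+o(\delta).
\end{equation}

Now let $T=\min(1,C_*^{-1}\log2)$ and $\delta=T/n$ with $n$ large. By the first two properties, the iterates $\mathcal T^kf_0$, $k\le n$, stay in the class considered above, and their slopes have norm at most $2\|f_0'\|_X$. Let $f_n$ be the function that is piecewise affine in time with $f_n(k\delta)=\mathcal T^kf_0$. By \eqref{stab} and \eqref{cons}, the $f_n$ are uniformly Lipschitz in $(t,x)$. A subsequence thus converges uniformly to a compactly supported function $f\ge0$.

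The slopes $\partial_xf_n$ have a common modulus of continuity in $x$, by \eqref{comp}. So they also converge uniformly, and $\|f'(t)\|_X\le2\|f_0'\|_X$. Summing \eqref{cons} and using Proposition \ref{source}(3), we find
\[
f(t)=f_0+\int_0^t\big(u_2[f]-u_1[f]\,\partial_xf\big)\,d\tau .
\]
The integrand is continuous, so $f$ is a solution.

\subsection{Uniqueness and qualitative properties}
The field $u_1$ is bounded, continuous, and Lipschitz in $x$, so its flow $\psi$ is well defined. If $\tilde f$ is another solution, with velocity $\tilde u$, then
\[
(\partial_t+u_1\partial_x)(f-\tilde f)=u_2-\tilde u_2-(u_1-\tilde u_1)\,\partial_x\tilde f .
\]
We integrate along $\psi$ and use Proposition \ref{source}(3). The function $d(t)=\|f(t)-\tilde f(t)\|_{L^\infty}$ then satisfies $d(t)\le C\int_0^td\log(2+1/d)\,d\tau$, and it vanishes by Osgood's lemma.

Along the flow, \eqref{graph} reads $\frac d{dt}f(t,\psi)=u_2(t,\psi)$. Since $u_2\le0$ by \eqref{u}, the maximum principle holds. Since $u_2=-(1+R)f$, we also have
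\begin{equation}\label{char}
e^tf(t,\psi(t,x))=f_0(x)\exp\Big(-\int_0^tR(\tau,\psi(\tau,x))\,d\tau\Big).
\end{equation}
Thus $\supp f(t)=\psi(t,\supp f_0)\subset\psi(t,I)$. The ends of this last segment move inwards by \eqref{zero}, so it stays in $I$. This proves Theorem \ref{thm1}(1).

For later use, note that $\partial_tf+f=-(u_1g+Rf)$. The right-hand side vanishes where $f=0$. Where $f>0$ it equals $-\partial_x\int_0^fv_1\,dy$, so its integral over each component of $\{f>0\}$ is zero. Hence
\begin{equation}\label{mass}
\|f(t)\|_{L^1}=e^{-t}\|f_0\|_{L^1}.
\end{equation}

\section{Global well-posedness}\label{S6}

From now on $X=C^s$ and $N(t)=\|g(t)\|_{C^s}$. We work on time intervals on which $N\le c_0$, where $c_0=c_0(\ell)\le1$ is so small that $|R|\le\frac12$. Constants depend only on $\ell$ and $s$.

Since $u$ is continuous in $(t,x)$ and bounded in $C^{1+s}$, the derivative $\partial_xu$ is continuous and $\psi$ is $C^1$. Differentiate $f(t,\psi)=f_0+\int_0^tu_2(\tau,\psi)\,d\tau$ in $x$ and then in $t$, using $\partial_t\partial_x\psi=\partial_xu_1(t,\psi)\,\partial_x\psi$. This justifies the slope equation in the form
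\begin{equation}\label{slope}
\frac d{dt}\,g(t,\psi)=S(t,\psi).
\end{equation}

\subsection{Damping along a trajectory}
Fix $x_0\in\R$ and $\lambda>0$, and write
\[
x_t=\psi(t,x_0),\qquad h(t)=2f(t,x_t),\qquad\langle w,\theta\rangle_t=\langle w(t),\theta\rangle_{x_t,\lambda}.
\]
In this moving frame, transport produces only a small error.

\begin{lemma}\label{transport}
Let $w$ and $k$ be bounded and continuous, with $\frac d{dt}w(t,\psi)=k(t,\psi)$. Then
\[
\Big|\frac d{dt}\langle w,\theta\rangle_t-\langle k,\theta\rangle_t\Big|\le C_\theta\lambda^{-s}\|\partial_xu_1(t)\|_{L^\infty}\|w(t)\|_s .
\]
\end{lemma}

\begin{proof}
Let $\Theta(t,x)=\lambda\theta(\lambda(x-x_t))$, so that $\langle w,\theta\rangle_t=\int w\Theta\,dx$. Changing variables by the flow and differentiating, we get
\[
\frac d{dt}\int_\R w\Theta\,dx-\int_\R k\Theta\,dx=\int_\R w\,\partial_x\big[(u_1(t,x)-u_1(t,x_t))\,\Theta\big]\,dx .
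\]
On the right we may replace $w$ by $w-w(t,x_t)$, and the bound follows.
\end{proof}

The next formula is the basis of the long-time analysis.

\begin{proposition}\label{damping}
Suppose that $N\le c_0$ on $[0,t]$. For $0\le\tau\le t$, define $\theta_\tau$ by
\[
\widehat{\theta_\tau}(\xi)=\widehat\varphi(\xi)\exp\Big(-\frac12\int_\tau^te^{-\lambda h(\sigma)|\xi|}\,d\sigma\Big).
\]
These functions lie in a bounded subset of the Schwartz class that does not depend on $\tau$, $t$, $\lambda$, $x_0$ or $f$. Moreover
\begin{equation}\label{key}
\big|e^{t/2}\langle g,\varphi\rangle_t-\langle g,\theta_0\rangle_0\big|\le C\lambda^{-s}\int_0^te^{\tau/2}N(\tau)^{1+s}\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
We have $h'=-(1+R)h\le-h/2$. On $[\frac12,2]$, the $\xi$-derivative of order $j\ge1$ of the exponent is therefore bounded by
\[
\frac12\int_0^t(\lambda h)^je^{-\lambda h/2}\,d\sigma\le\int_0^\infty r^{j-1}e^{-r/2}\,dr .
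\]
The exponent itself is nonpositive, so the first claim follows.

Next we freeze the thickness in \eqref{lin}, writing at time $\tau$
\[
S=-\tfrac12g-\tfrac12\Po_{h(\tau)}g+\widetilde Q,\qquad\widetilde Q=Q+\tfrac12\big(\Po_{h(\tau)}g-\Po_{2f}g\big).
\]
Since $|h(\tau)-2f(\tau,x)|\le2N|x-x_\tau|$, the bounds \eqref{Poisson} and \eqref{lin} give
\[
|\widetilde Q(x)-\widetilde Q(x_\tau)|\le CN^{1+s}|x-x_\tau|^s .
\]
By construction $\partial_\tau\theta_\tau=\frac12\Po_{\lambda h(\tau)}\theta_\tau$. As the Poisson kernel is even, this means that $\langle g,\partial_\tau\theta_\tau\rangle_\tau=\frac12\langle\Po_{h(\tau)}g,\theta_\tau\rangle_\tau$, which cancels the Poisson term in $S$. Thus \eqref{slope}, Lemma \ref{transport} and \eqref{coef} give
\[
\Big|\frac d{d\tau}\langle g,\theta_\tau\rangle_\tau+\frac12\langle g,\theta_\tau\rangle_\tau\Big|\le C\lambda^{-s}N^{1+s}.
\]
Multiplying by $e^{\tau/2}$ and integrating yields \eqref{key}, since $\theta_t=\varphi$.
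\end{proof}

\subsection{Global estimates}
We now prove Theorem \ref{thm1}(2). By \eqref{coef}, $|\langle g,\theta_0\rangle_0|\le C\E\lambda^{-s}$. Since $x_0$ and $\lambda$ are arbitrary, \eqref{key} and Lemma \ref{LP} bound $\|g(t)\|_s$. Also $\|g\|_{L^\infty}\le\ell^s\|g\|_s$. We conclude that, for some $C_1\ge1$,
\begin{equation}\label{boot}
e^{t/2}N(t)\le C_1\E+C_1\int_0^te^{\tau/2}N(\tau)^{1+s}\,d\tau .
\end{equation}

Suppose that the solution exists on $[0,t_0]$ with $N(t)\le2C_1\E e^{-t/2}$; this is true for $t_0=0$. Let $T\le1$ be the existence time corresponding to $m=1$. For small $\E$, Theorem \ref{thm1}(1) extends the solution to $[0,t_0+T]$, with $N(t)\le8C_1\E e^{-t/2}\le c_0$. On this larger interval \eqref{boot} gives
\[
e^{t/2}N(t)\le C_1\E+C\E^{1+s}\le2C_1\E ,
\]
provided that $\E_0$ is small, independently of $t_0$. By induction the solution is global, and the first bound in \eqref{decay} holds.

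Proposition \ref{source} now gives
\begin{equation}\label{Rdecay}
\|\partial_xu_1(t)\|_{L^\infty}+\|R(t)\|_{C^s}\le C\E e^{-t/2},
\end{equation}
and then $\|f(t)\|_{L^\infty}\le C\E e^{-t}$ by \eqref{char}. Using \eqref{lin} and \eqref{Poisson}, we get
\[
|S+g|\le\tfrac12|g-\Po_{2f}g|+|Q|\le C\E^{1+s}e^{-(s+\frac12)t}+C\E e^{-t/2}\|g(t)\|_{L^\infty}.
\]
By \eqref{slope} and Gronwall's lemma,
\[
e^t\|g(t)\|_{L^\infty}\le e^{C\E}\Big(\E+C\E^{1+s}\int_0^te^{(\frac12-s)\tau}d\tau\Big).
\]
For small $\E_0$, this implies the second bound in \eqref{decay}. \qed

\section{Scattering and collapse}\label{S7}

We prove Theorem \ref{thm2} in the first two subsections, and Proposition \ref{sharp} in the third.

\subsection{The limit measure}
By \eqref{Rdecay}, we may take $\E_0$ so small that
\begin{equation}\label{bilip}
\tfrac12\le\partial_x\psi\le2,\qquad\int_0^\infty\|R(t)\|_{L^\infty}\,dt\le\log2,\qquad\|f_0\|_{L^\infty}\le\tfrac12 .
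\end{equation}
Proposition \ref{source}(3) with $\tilde f=0$ gives $\|u_1(t)\|_{L^\infty}\le Ce^{-t/2}$. Hence $\psi(t)$ converges uniformly to a map $\psi_\infty$, whose difference quotients lie in $[\frac12,2]$.

Let $F=e^tf$. By \eqref{char}, \eqref{Rdecay} and \eqref{bilip},
\begin{equation}\label{F}
\|F(t)\|_{C^s}\le C\E ,
\end{equation}
and $F(t,\psi(t,\cdot))$ converges uniformly. It follows that $F(t)$ converges uniformly to $F_\infty=\|f_0\|_{L^1}\Phi$, with $\Phi$ given by \eqref{Phi}. In particular $\supp\Phi=D_\infty$, and $\int\Phi=1$ by \eqref{mass}. Since $|D_0|=2\|f_0\|_{L^1}$, every bounded continuous function $\Psi$ on $\R^2$ satisfies
\[
\int\Psi\,dP_t=\frac1{2\|f_0\|_{L^1}}\int_IF(t,x)\int_{-1}^1\Psi(x,\sigma f(t,x))\,d\sigma\,dx\ \longrightarrow\ \int_\R\Psi(x,0)\,\Phi(x)\,dx .
\]

To find the regularity of $\Phi$, we apply Lemma \ref{transport} with $w=F$, $k=-RF$ and $\theta=\varphi'$. By \eqref{coef}, \eqref{Rdecay} and \eqref{F},
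\[
\Big|\frac d{dt}\langle F,\varphi'\rangle_t\Big|\le C\E^2e^{-t/2}\lambda^{-s}.
\]
An integration by parts gives $\langle F,\varphi'\rangle_t=-\lambda^{-1}e^t\langle g,\varphi\rangle_t$. Integrating over $[t,\infty)$, we obtain for every $t\ge0$
\begin{equation}\label{limit}
\big|\langle F_\infty,\varphi'\rangle_{\psi_\infty(x_0),\lambda}+\lambda^{-1}e^t\langle g,\varphi\rangle_t\big|\le C\E^2e^{-t/2}\lambda^{-s}.
\end{equation}
By \eqref{coef} and \eqref{decay}, $|\langle g,\varphi\rangle_t|\le Ce^{-t/2}\lambda^{-s}$. For $\lambda\ge1$, the choice $e^t=\lambda$ thus gives $|\langle F_\infty,\varphi'\rangle_{x,\lambda}|\le C\lambda^{-s-\frac12}$ for all $x$. For $\lambda<1$ this bound holds because $F_\infty$ is bounded. By Lemma \ref{LP}, $\Phi\in\Lambda^{s+\frac12}$.

\subsection{Convergence of the support}
By \eqref{bilip}, the set $D_\infty$ is a union of $n$ disjoint segments and $|D_\infty|\ge\frac12|\supp f_0|\ge\frac12|D_0|$. Let $x_0$ be an endpoint of one of the segments of $\supp f_0$. Then $f(t,x_t)=0$, so \eqref{zero} and \eqref{F} give
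\[
|u_1(t,x_t)|\le\frac1\pi\int_{-\ell}^\ell\frac{f(t,x_t+y)}{|y|}\,dy\le C\|f(t)\|_s\le Ce^{-t}.
\]
Hence $|x_t-\psi_\infty(x_0)|\le Ce^{-t}$ for each endpoint, and therefore
\[
d_H(D_t,D_\infty\times\{0\})\le\|f(t)\|_{L^\infty}+d_H(\supp f(t),D_\infty)\le Ce^{-t}.
\]
This completes the proof of Theorem \ref{thm2}. \qed

\subsection{The loss of half a derivative}
Fix a smooth function $\chi\ge0$ with support $[0,1]$, equal to $1$ on $J=(\frac13,\frac23)$. For small $b>0$, let
\[
f_0(x)=b\,\chi(x)\Big(2+\sum_{k\ge1}2^{-k(1+s)}\sin(2^kx)\Big),\qquad W(x)=\sum_{k\ge1}2^{-ks}\cos(2^kx).
\]
The Weierstrass function $W$ belongs to $C^s$, so $\E\le Cb$. The function $f_0$ is nonnegative, with support $[0,1]$. On $J$ we have $f_0\ge b$ and $f_0'=bW$.

Fix $x_0\in J$ and a constant $L\ge1$, to be chosen below. For large integers $j$, define $\lambda$ and $t$ by
\[
\lambda=2^j,\qquad e^t=Lb\lambda .
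\]
Below, $C$ does not depend on $b$, $L$, $j$ or $x_0$. The symbols $O$ and $o$ refer to $j\to\infty$ with the other parameters fixed.

By \eqref{char} and \eqref{bilip}, $h(\sigma)\ge be^{-\sigma}$. Therefore
\[
\int_0^te^{-\lambda h(\sigma)}d\sigma\le\int_{1/L}^\infty e^{-r}\frac{dr}r\le1+\log L,
\qquad\text{and so}\qquad\widehat{\theta_0}(1)\ge\frac1{2\sqrt L}.
\]
Since $\widehat{\theta_0}$ vanishes outside $(\frac12,2)$, only the term $k=j$ contributes to $\langle W,\theta_0\rangle_{x_0,\lambda}$, and its modulus is $\frac12\lambda^{-s}\widehat{\theta_0}(1)$. The function $f_0'-bW$ is bounded and vanishes near $x_0$. By the uniform decay of $\theta_0$, its coefficient is $O(\lambda^{-1})$. Thus \eqref{key} and \eqref{decay} give
\begin{equation}\label{low1}
\lambda^se^{t/2}|\langle g,\varphi\rangle_t|\ge b\Big(\frac1{4\sqrt L}-Cb^s\Big)-o(1).
\end{equation}
Multiplying \eqref{limit} by $\lambda^{1+s}e^{-t/2}=\lambda^{s+\frac12}/\sqrt{Lb}$, we deduce
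\begin{equation}\label{low2}
\frac{\lambda^{s+\frac12}}{\sqrt{Lb}}\,\big|\langle F_\infty,\varphi'\rangle_{\psi_\infty(x_0),\lambda}\big|\ge b\Big(\frac1{4\sqrt L}-Cb^s-\frac CL\Big)-o(1).
\end{equation}
Fix $L$ so large that $C/L\le1/(8\sqrt L)$. Then both brackets are positive for all sufficiently small $b$.

Since $|\langle g,\varphi\rangle_t|\le C\|g(t)\|_{L^\infty}$, the bound \eqref{low1} shows that $\limsup e^{(s+\frac12)t}\|g(t)\|_{L^\infty}>0$.

Next, $\varphi'$ annihilates affine functions. If $F_\infty$ belonged to $C^\alpha$ with $s+\frac12<\alpha<2$, the coefficient in \eqref{low2} would be $O(\lambda^{-\alpha})$, which is impossible. Hence $\Phi\notin C^\alpha$ for any $\alpha>s+\frac12$.

Finally, let $s\le\frac12$. If $F_\infty$ were differentiable at $\psi_\infty(x_0)$, the same coefficient would be $o(\lambda^{-1})$ by dominated convergence, again contradicting \eqref{low2}. So $F_\infty$ is differentiable at no point of the interval $\psi_\infty(J)$, and in particular it is not Lipschitz. Since $e^tf(t)\to F_\infty$ uniformly, the quantity $e^t\|f'(t)\|_{L^\infty}$ cannot stay bounded along any sequence $t\to\infty$. This proves Proposition \ref{sharp}. \qed

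\end{document}
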